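\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wit}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remarko}[teo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Variation for singular integrals and general measures]
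{Variation for singular integrals with respect to general measures: $L^p$, jump and endpoint estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a measure $\mu$ in $\R^d$ with growth of integer degree $n<d$ whose density-weighted $\beta$ numbers satisfy a Carleson condition. No doubling or lower regularity is assumed. For every odd Calder\'on-Zygmund kernel with one derivative, we show that the $\rho$-variation ($\rho>2$), the oscillation, and the jump function with the critical exponent $2$ of the rough truncations are bounded in $L^p(\mu)$, $1<p<\infty$, and from finite measures to $L^{1,\infty}(\mu)$. Among measures without atoms the hypothesis is also necessary, and for $n=d-1$ it amounts to the $L^2(\mu)$ boundedness of the Riesz transform. We also show that the $L^\infty$ to $BMO$ estimate holds on Lipschitz graphs with slope at most $1$, and that $1$ cannot be replaced by any larger number.
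\end{abstract}
\maketitle

\section{Introduction}
Variational inequalities go back to L\'epingle's theorem on martingales \cite{Le}. They entered ergodic theory with \cite{Bo,JKRW}, and the theory of singular integrals with \cite{CJRW1,CJRW2,JSW}. The purpose of this paper is to determine the measures for which singular integrals with odd kernel satisfy such inequalities.

Fix integers $1\leq n<d$. By a {\em kernel} we mean an odd, locally Lipschitz function $K:\R^d\setminus\{0\}\to\C$ such that
\begin{equation}\label{kernel}
|K(x)|\leq C|x|^{-n}\quad\text{and}\quad|\nabla K(x)|\leq C|x|^{-n-1}\quad\text{a.e.}
\end{equation}
The basic examples are the Cauchy kernel and the components of the Riesz kernel $x/|x|^{n+1}$. For $\nu$ in the space $M(\R^d)$ of finite complex Radon measures, put
$$T_\epsilon\nu(x):=\int_{|x-y|>\epsilon}K(x-y)\,d\nu(y),\qquad\TT\nu:=\{T_\epsilon\nu\}_{\epsilon>0}.$$
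Given a Radon measure $\mu$, we write $T^\mu_\epsilon f:=T_\epsilon(f\mu)$ and $\TT^\mu f:=\TT(f\mu)$.

\begin{defi}[$\rho$-variation, oscillation and jumps]
For $F:(0,\infty)\to\C$ and a fixed decreasing sequence $\{r_m\}_{m\in\Z}$ of positive numbers, set
\begin{gather*}
\VV_\rho(F):=\sup_{t_0<\dots<t_N}\Big(\sum_{l=1}^N|F(t_l)-F(t_{l-1})|^\rho\Big)^{1/\rho},\\
\OO(F):=\Big(\sum_{m\in\Z}\,\sup_{s,t\in[r_{m+1},r_m]}|F(t)-F(s)|^2\Big)^{1/2}.
\end{gather*}
For $\lambda>0$, let $J_\lambda(F)$ be the supremum of the $N$ for which there are $s_1<t_1\leq s_2<\dots\leq s_N<t_N$ with $|F(t_l)-F(s_l)|>\lambda$ for all $l$.
\end{defi}

If $\NN$ is a functional of this kind, $(\NN\circ\TT)\nu(x)$ denotes its value at the function $\epsilon\mapsto T_\epsilon\nu(x)$, and similarly for $\NN\circ\TT^\mu$.

Let $\HH^n_\Gamma$ be the Hausdorff measure on the graph $\Gamma$ of a Lipschitz map $\R^n\to\R^{d-n}$; the Lipschitz constant of the map is the {\em slope} of $\Gamma$. Smooth truncations on such graphs were treated by Mas and Tolsa \cite{MT1}. For the rough truncations above, slope less than $1$, $\mu=\HH^n_\Gamma$, and kernels which also satisfy
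\begin{equation}\label{second}
|\nabla^2K(x)|\leq C|x|^{-n-2},
\end{equation}
Mas \cite{M} proved that $\VV_\rho\circ\TT^\mu$ ($\rho>2$) and $\OO\circ\TT^\mu$ are bounded in $L^p(\mu)$ and from $L^\infty(\mu)$ to $BMO(\mu)$, together with the weak type estimate for measures. He expected the restriction on the slope to be removable. The most general result so far seems to be the following, whose case $p=2$ is in \cite{MT2}.

\begin{teo}[Mas and Tolsa \cite{MT3}]\label{known}
If $\mu$ is AD regular and uniformly $n$-rectifiable, $K$ satisfies \eqref{kernel} and \eqref{second}, and $\rho>2$, then $\VV_\rho\circ\TT^\mu$ is bounded in $L^p(\mu)$ for $1<p<\infty$, and $\VV_\rho\circ\TT$ is bounded from $M(\R^d)$ to $L^{1,\infty}(\mu)$.
\end{teo}

We remove the AD regularity, drop \eqref{second}, and reach the exponent $\rho=2$ in the form of a jump inequality (the $2$-variation itself is unbounded already for martingales). Set
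$$\theta_\mu(x,r):=\frac{\mu(B(x,r))}{r^n},\qquad
\beta_\mu(x,r)^2:=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y),$$
where $L$ runs over the affine $n$-planes. Our hypothesis is that, for some $C_0\geq2$,
\begin{equation}\label{hyp}
\theta_\mu\leq C_0\quad\text{and}\quad
\int_B\int_0^{r(B)}\beta_\mu(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\,d\mu(x)\leq C_0\,\mu(C_0B)
\end{equation}
for all balls $B$. For AD regular measures this is uniform rectifiability \cite{DS}. It also holds for many measures which are not doubling or not rectifiable.

\begin{teo}\label{main}
Let $\mu$ satisfy \eqref{hyp}, let $K$ be an odd kernel satisfying \eqref{kernel}, and let $\NN$ be any of
$$\VV_\rho\quad(\rho>2),\qquad\OO,\qquad\lambda J_\lambda^{1/2}\quad(\lambda>0).$$
Then
\begin{itemize}
\item[$(a)$] $\|(\NN\circ\TT^\mu)f\|_{L^p(\mu)}\leq C\|f\|_{L^p(\mu)}$ for $1<p<\infty$ and $f\in L^p(\mu)$,
\item[$(b)$] $\mu\{(\NN\circ\TT)\nu>t\}\leq C\|\nu\|/t$ for $t>0$ and $\nu\in M(\R^d)$.
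\end{itemize}
The constants depend only on $n$, $d$, $C_0$, the constant in \eqref{kernel}, and on $p$ and $\rho$ where these occur. They do not depend on $\lambda$ or on the sequence $\{r_m\}$.
\end{teo}

Conditions of the type \eqref{hyp} come from the work of Azzam and Tolsa \cite{AT}. Girela-Sarri\'on \cite{G} showed that they imply the $L^2(\mu)$ boundedness of the singular integrals satisfying \eqref{kernel} and \eqref{second}. Converse results are due to Jaye, Nazarov and Tolsa \cite{JNT}, and to D\k{a}browski and Tolsa \cite{DT}. These converses show that the class of measures in Theorem \ref{main} is the largest possible.

\begin{coro}\label{charac}
For a Radon measure $\mu$ in $\R^d$ without atoms, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\mu$ satisfies \eqref{hyp} for some $C_0$,
\item[$(b)$] the conclusions of Theorem \ref{main} hold for all kernels,
\item[$(c)$] the oscillation of the $n$-dimensional Riesz transform, with $r_m=2^{-m}$, is bounded in $L^2(\mu)$.
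\end{itemize}
If $n=d-1$, they are also equivalent to
\begin{itemize}
\item[$(d)$] the truncated Riesz transforms are uniformly bounded in $L^2(\mu)$.
\end{itemize}
\end{coro}

Thus, for an arbitrary planar measure without atoms, the $L^2$ boundedness of the Cauchy transform implies that of its $\rho$-variation.

\begin{remarko}
We do not address the implication $(d)\Rightarrow(a)$ for $n<d-1$. For AD regular measures this is the David-Semmes problem, whose remaining cases are the subject of the recent preprint \cite{O}. That preprint is not used here.
\end{remarko}

Our second theorem concerns the $BMO$ estimate of \cite{M}. Contrary to the expectation expressed there, this estimate does require a restriction on the slope.

\begin{teo}\label{bmo}
Let $\NN$ be $\VV_\rho$ with $\rho>2$, or $\OO$. For an $n$-dimensional Lipschitz graph $\Gamma$ and $\mu=\HH^n_\Gamma$, consider the inequality
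\begin{equation}\label{bmoineq}
\|(\NN\circ\TT^\mu)f\|_{BMO(\mu)}\leq C\|f\|_{L^\infty(\mu)}\quad\text{for all compactly supported }f.
\end{equation}
\begin{itemize}
\item[$(a)$] If the slope of $\Gamma$ is at most $1$, then \eqref{bmoineq} holds for every kernel.
\item[$(b)$] For every $s>1$ there is a graph with slope at most $s$ on which \eqref{bmoineq} fails for $K(x)=x_1/|x|^{n+1}$ (with $r_m=2^{-m}$ in the case of $\OO$).
\end{itemize}
\end{teo}

Finally, Theorem \ref{main} removes \eqref{second} from the result on principal values in \cite{M}.

\begin{coro}\label{pv}
Let $K$ be an odd kernel satisfying \eqref{kernel} and $\nu\in M(\R^d)$. Then $\lim_{\epsilon\searrow0}T_\epsilon\nu$ exists $\mu$-a.e.\ for every $\mu$ satisfying \eqref{hyp}, and $\HH^n$-a.e.\ on every $n$-rectifiable set.
\end{coro}

The proof of Theorem \ref{main} uses neither a corona decomposition nor a previous $L^2$ bound for singular integrals. It rests on two new observations. First, an identity for a Gaussian average over triples of points lets us pass from the $\beta$ numbers to a version of Tolsa's $\alpha$ coefficients \cite{T} without any regularity of the measure. Second, the rough truncations can be handled with {\em lower} bounds for the mass of thin annuli, in place of the upper bounds used in \cite{M,MT3}.

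Several other ideas are borrowed. Symmetrizing over triples is in the spirit of Melnikov and Verdera \cite{MV}. The splitting into long and short variation and the comparison with a martingale are standard \cite{JKRW,JSW}, and they were combined with $\alpha$ coefficients in \cite{MT1,MT2}. The projection along spheres in Section \ref{sshort} is a variant of a map used in \cite{M}. The random lattices, and the way point masses are spread in Section \ref{sweak}, are due to Nazarov, Treil and Volberg \cite{NTV1,NTV2}.

Section \ref{sprel} collects the tools. In Section \ref{salpha} we estimate the $\alpha$ coefficients, and in Sections \ref{sshort} and \ref{slong} we bound the variation in terms of them. Section \ref{sweak} contains the weak type estimate, and Section \ref{sbmo} the proof of Theorem \ref{bmo}. Theorem \ref{main} and the corollaries are deduced in Section \ref{send}.

Balls are closed. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the fixed parameters, and $A\approx B$ if $A\lesssim B\lesssim A$.

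\section{Preliminaries}\label{sprel}
\subsection{Admissible seminorms}
All our functionals can be treated at once.

\begin{defi}
A functional $\NN$ with values in $[0,\infty]$, defined on the functions $F:(0,\infty)\to\C$, is {\em admissible} if
\begin{itemize}
\item[(N1)] $\NN$ is the supremum of countably many seminorms, each of which depends on finitely many values of $F$,
\item[(N2)] $\NN\leq\VV_2$,
\item[(N3)] whenever $\{M_j\}_{j\in\Z}$ is a martingale on a probability space and $F=M_j$ on $[2^{-j-1},2^{-j})$, one has $\|\NN(F)\|_p\leq C_p\sup_j\|M_j\|_{2p}$ for $1\leq p<\infty$.
\end{itemize}
\end{defi}

By (N1), $\NN$ is subadditive, and $\NN(F)\leq\liminf\NN(F_i)$ if $F_i\to F$ at the countably many points involved.

The functions $\epsilon\mapsto T_\epsilon\nu(x)$ are right continuous. So we may restrict the suprema in $\VV_\rho$ and $\OO$ to rational points and the points $r_m$. Then $\VV_\rho$ ($\rho>2$) and $\OO$ are admissible, uniformly in $\{r_m\}$, by the variation and oscillation inequalities for martingales in $L^{2p}$ \cite{Le,JKRW}. For the jumps we use, with the same convention,
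$$\WW_N(F):=N^{-1/2}\sup_{s_1\leq t_1\leq\dots\leq s_N\leq t_N}\sum_{l=1}^N|F(t_l)-F(s_l)|.$$
It is admissible uniformly in $N$. Indeed, (N2) follows from the Cauchy-Schwarz inequality. If $\sup_j\|M_j\|_{2p}=1$, the jump inequality for martingales \cite{PX,Bo} says that $\|J_\lambda(F)\|_p\lesssim\lambda^{-2}$, and (N3) follows from
$$\WW_N(F)\leq N^{-1/2}\int_0^\infty\min(N,J_\lambda(F))\,d\lambda\leq1+N^{-1/2}\int_{N^{-1/2}}^\infty J_\lambda(F)\,d\lambda.$$

From now until the last part of Section \ref{send}, $\NN$ is an arbitrary admissible functional. The letter $\sigma$ denotes a finite positive measure, which we omit from the notation when it is clear.

\subsection{Averaging operators}
Let $\omega_i$, $i\in\Z$, be independent and uniformly distributed in $\{0,1\}^d$. The random dyadic lattice is $\DD=\bigcup_j\DD_j$, where $\DD_j$ consists of the cubes $2^{-j}(z+[0,1)^d)+\sum_{i>j}2^{-i}\omega_i$ with $z\in\Z^d$. Their side length is denoted by $\ell(Q)$. The position of a given point inside its cube of $\DD_j$ is uniformly distributed.

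Let $E_j$ be the conditional expectation with respect to $\sigma$ and $\DD_j$. For $x\in\supp\sigma$, put
$$A_rh(x):=\frac1{\sigma(B(x,r/2))}\int_{B(x,r/4)}h\,d\sigma.$$
For $g\geq0$, the adjoint satisfies
\begin{equation}\label{adjoint}
A_r^*g(y)\leq\frac1{\sigma(B(y,r/4))}\int_{B(y,r/4)}g\,d\sigma.
\end{equation}
Let $P_k=A_{2^{-k}}$ for all $k$, or $P_k=E_{k+m}$ for all $k$. Then $(P_kh)^2\leq P_k(h^2)$ and
\begin{equation}\label{stein}
\Big\|\Big(\sum_kP_k(h_k^2)\Big)^{1/2}\Big\|_{L^q(\sigma)}\lesssim\Big\|\Big(\sum_kh_k^2\Big)^{1/2}\Big\|_{L^q(\sigma)},\qquad2\leq q<\infty.
\end{equation}
This follows by duality in $L^{q/2}(\sigma)$, since $\sup_kP_k^*g$ is at most the centered or the dyadic maximal function of $g$.

\subsection{The $\alpha$ coefficients}
For an $n$-dimensional linear subspace $V$, let $\pi_V$ and $\pi_V^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. A {\em flat measure} is a measure $\LL=c\HH^n_V$ with $c\geq0$. If $\LL'=c'\HH^n_{V'}$, we put $|\LL-\LL'|:=\|c\pi_V-c'\pi_{V'}\|$, which is comparable to $|c-c'|+c\|\pi_V-\pi_{V'}\|$. For Lipschitz $\phi$, let
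$$\|\phi\|_*:=\big\|(1+|y|)^{n+3}(|\phi|+|\nabla\phi|)\big\|_\infty.$$
Some orthogonal map within $C\|\pi_V-\pi_{V'}\|$ of the identity takes $V$ onto $V'$. Hence
\begin{equation}\label{flat}
\Big|\int\phi\,d(\LL-\LL')\Big|\lesssim\|\phi\|_*\,|\LL-\LL'|.
\end{equation}
Conversely, if $\zeta\geq0$ is a fixed nonzero radial Schwartz function, the matrix with entries $\int y_iy_j\zeta\,d\LL$ is a fixed multiple of $c\pi_V$. Hence
\begin{equation}\label{moments}
|\LL-\LL'|\lesssim\max_{i,j}\Big|\int y_iy_j\,\zeta(y)\,d(\LL-\LL')(y)\Big|.
\end{equation}

Define
$$D(x,r;\LL):=r^{-n-1}\sup_\phi\Big|\int\phi\,d\sigma-\int\phi(x+h)\,d\LL(h)\Big|,\qquad\alpha(x,r):=\min_\LL D(x,r;\LL),$$
where $\phi$ runs over the $1$-Lipschitz functions supported in $B(x,r)$. Note that the approximating plane passes through $x$. We also write
$$\alpha^m(x,r):=\sum_{i=0}^m\alpha(x,2^{-i}r),\quad\alpha_k:=\alpha(\cdot,2^{-k}),\quad\alpha^m_k:=\alpha^m(\cdot,2^{-k}),\quad S_\sigma:=\Big(\sum_{k\in\Z}(\alpha_k)^2\Big)^{1/2}.$$
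A superscript $2$ always means a square. Clearly $\alpha\leq\theta$, and $D(x,r;\LL)\leq(R/r)^{n+1}D(x,R;\LL)$ for $r\leq R$. Translating the test function gives
\begin{equation}\label{alphalip}
|\alpha(x,r)-\alpha(y,r)|\leq(\theta(x,r)+\theta(y,r))\,|x-y|/r.
\end{equation}

\begin{lema}\label{basic}
Let $\LL=c\HH^n_V$ and $\LL'=c'\HH^n_{V'}$ be flat, and let $|x-y|\leq r/2$.
\begin{itemize}
\item[$(a)$] $c\lesssim\theta(x,r)+D(x,r;\LL)$ and $\theta(x,r/2)\lesssim c+D(x,r;\LL)$.
\item[$(b)$] $|\LL-\LL'|+c\,|\pi_V^\perp(y-x)|/r\lesssim D(x,r;\LL)+D(y,r;\LL')$.
\item[$(c)$] $D(y,s;\LL)\lesssim D(x,r;\LL)+\alpha^m(y,r)$ for $2^{-m}r\leq s\leq r$, and
$D(x,2^mr;\LL)\lesssim D(x,r;\LL)+\alpha^m(x,2^mr)$, uniformly in $m\geq0$.
\end{itemize}
\end{lema}

\begin{proof}
Take $r=1$. For $(a)$, test with $(1-|\cdot-x|)_+$.

Let $\eta$ be the right side of $(b)$ and $w:=\pi_V^\perp(y-x)$. If $\phi$ is supported in $B(x,1)\cap B(y,1)$, then
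$$\Big|\int\phi(x+h)\,d\LL(h)-\int\phi(y+h)\,d\LL'(h)\Big|\leq\eta\Lip(\phi).$$
For $\phi(z)=|\pi_V^\perp(z-x)|\,(\frac12-|z-y|)_+$ the first integral vanishes, and the second is $\gtrsim c'|w|$ because $|w+\pi_V^\perp h|+|w-\pi_V^\perp h|\geq2|w|$. So $c'|w|\lesssim\eta$. Next take $\phi=\psi(\cdot-y+w)$, with $\psi$ $1$-Lipschitz and supported in $B(0,1/2)$. Since $y-w\in x+V$, we get $|\int\psi\,d(\LL-\LL')|\lesssim\eta+c'|w|\lesssim\eta$. By \eqref{moments}, $|\LL-\LL'|\lesssim\eta$, and then $c|w|\leq c'|w|+|c-c'|\lesssim\eta$.

For $(c)$, let $\LL_i$ be a minimizer for $\alpha_i(y)$. By $(b)$, $|\LL-\LL_0|\lesssim D(x,1;\LL)+\alpha_0(y)$ and $|\LL_i-\LL_{i+1}|\lesssim\alpha_i(y)+\alpha_{i+1}(y)$. By \eqref{flat} and scaling, $D(y,2^{-i};\LL)\leq\alpha_i(y)+C|\LL-\LL_i|$. Both claims follow by summing, over positive $i$ for the first and over negative $i$, with $y=x$, for the second.
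\end{proof}

The next lemma says that $\sigma$ is nearly invariant under small translations along $V$. It is important that the right side is linear in the $\alpha$ coefficients and also carries the factor $2^{-m}$.

\begin{lema}\label{transl}
Let $x\in\supp\sigma$, $\LL=c\HH^n_V$ and $m\geq5$. Let $\Phi$ be $1$-Lipschitz and supported in $B(x,1/8)$, with $|\Phi|\leq2^{-m}$. If $v\in V$ and $|v|\leq2^{-m}$, then
$$\Big|\int(\Phi(y+v)-\Phi(y))\,d\sigma(y)\Big|\lesssim2^{-m}\big(D(x,1;\LL)+A_1\alpha_0^m(x)\big).$$
\end{lema}

\begin{proof}
Put $\delta:=2^{-m}$. The left side is at most $2\delta\sigma(B(x,1/2))$. By Lemma \ref{basic}$(a)$ we may therefore assume that $D(x,1;\LL)<c$, and then $\sigma(B(x,1/2))\lesssim c$.

By a partition of unity, write $\Phi=\sum_B\Phi_B$, where $\Lip(\Phi_B)\lesssim1$, $\Phi_B$ is supported in a ball $B$ of radius $\delta$, and the balls $3B\subset B(x,1/4)$ have bounded overlap. Let $I_B$ be the left side with $\Phi_B$ in place of $\Phi$, and $e(y):=D(y,8\delta;\LL)$. The function $\Phi_B(\cdot+v)-\Phi_B$ is supported in $2B$ and has integral zero on each plane parallel to $V$. Hence
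$$I_B\lesssim\delta\,\sigma(2B)\qquad\text{and}\qquad I_B\lesssim\delta^{n+1}\inf_{3B}e.$$
For $y\in2B$, Lemma \ref{basic}$(a)$ gives $c\lesssim\delta^{-n}\sigma(3B)+e(y)$. So either $c\lesssim e$ on $2B$, or $c\delta^n\lesssim\sigma(3B)$. In both cases $I_B\lesssim\delta c^{-1}\int_{3B}e\,d\sigma$. Thus $\sum_BI_B\lesssim\delta A_1e(x)$, and we conclude by Lemma \ref{basic}$(c)$.
\end{proof}

\subsection{Long and short variation}
Fix a smooth $\psi$ supported in $[2^{-6},2^{-4}]$ with $\sum_k\psi(2^kt)=1$ for $t>0$. The function $K_k(x):=\psi(2^k|x|)K(x)$ is odd, and $\Lip(K_k)\lesssim2^{k(n+1)}$. Put
$$u_k:=K_k*\sigma,\qquad U_\epsilon\sigma:=\sum_{k:\,2^{-k}>\epsilon}u_k,\qquad\UU\sigma:=\{U_\epsilon\sigma\}_{\epsilon>0}.$$
Since $K_k$ is odd, $|u_k|\lesssim\alpha_k$. Let $v_k(x)$ be the $2$-variation of
$$\epsilon\mapsto\int_{|x-y|>\epsilon}K_k(x-y)\,d\sigma(y).$$
The difference between this function and $u_k(x)\chi_{(0,2^{-k})}(\epsilon)$ vanishes outside $[2^{-k-6},2^{-k})$ and has $2$-variation at most $2v_k(x)$. These intervals have bounded overlap, so (N2) gives
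\begin{equation}\label{split}
(\NN\circ\TT)\sigma\leq(\NN\circ\UU)\sigma+C\Big(\sum_kv_k^2\Big)^{1/2}.
\end{equation}

\section{The $\alpha$ coefficients are square summable}\label{salpha}
This section proves the following result.

\begin{propo}\label{Sp}
If $\mu$ satisfies \eqref{hyp} and $\sigma\leq\mu$ has compact support, then $\int S_\sigma^q\,d\sigma\lesssim\|\sigma\|$ for $2\leq q<\infty$.
\end{propo}

We use a centered version of $\beta^2\theta$, namely
$$b(x,r)^2:=\theta(x,r)\min_V\frac1{r^{n+2}}\int_{B(x,r)}|\pi_V^\perp(y-x)|^2\,d\sigma(y).$$
The main step is the next estimate.

\begin{propo}\label{alphab}
If $\theta_\sigma\leq C_0$, then $\int S_\sigma^2\,d\sigma\lesssim\|\sigma\|+\sum_k\int b(x,2^{-k})^2\,d\sigma(x)$.
\end{propo}

For its proof, let $\sigma_{z,r}(E):=r^{-n}\sigma(z+rE)$ and $G(y):=e^{-|y|^2/2}$, and define
\begin{gather*}
\gamma_V(z,r)^2:=\int_{\R^d}|\pi_V\nabla(G*\sigma_{z,r})(a)|^2\,G(a)\,da,\\
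\wit b_V(z,r)^2:=\int e^{-|y|^2/6}\,d\sigma_{z,r}(y)\int|\pi_V^\perp y|^2e^{-|y|^2/6}\,d\sigma_{z,r}(y),\\
\gamma^2:=\min_V(\gamma_V^2+\wit b_V^2),\qquad\wit b:=\min_V\wit b_V.
\end{gather*}
For a function $h(z,r)\geq0$ and $s>0$, write
$$\bar h(z,r):=\sum_{j\geq0}2^{-j}h(z,2^jr),\qquad[h]_s^2:=\int_s^\infty\!\!\int h(z,r)^2\,d\sigma(z)\,\frac{dr}r.$$
Then $[\bar h]_s\leq2[h]_s$.

\begin{lema}\label{gauss}
If $\theta_\sigma\leq C_0$, then $[\gamma]_s^2\lesssim\|\sigma\|+[\wit b]_s^2$.
\end{lema}

\begin{proof}
Given $x,y,z$, let $w:=(x+y+z)/3$ and
$$q:=|x-w|^2+|y-w|^2+|z-w|^2=\tfrac13\big(|x-y|^2+|y-z|^2+|z-x|^2\big).$$
We have $|a-x|^2+|a-y|^2+|a-z|^2=3|a-w|^2+q$. Expanding the square in the definition of $\gamma_V$ and integrating in $a$, we obtain, with $c_d=(2\pi/3)^{d/2}$,
$$\gamma_V(z,r)^2=\frac{c_d}{r^{2n}}\iint\Big(\frac n3+\frac{\langle\pi_V(x-w),\pi_V(y-w)\rangle}{r^2}\Big)e^{-q/(2r^2)}\,d\sigma(x)\,d\sigma(y).$$
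Let $P(z,r)$ be the same expression with $\pi_V$ replaced by the identity. The two inner products differ by at most $|\pi_V^\perp(x-z)|^2+|\pi_V^\perp(y-z)|^2$, and $3q\geq|x-z|^2+|y-z|^2$. Hence $|\gamma_V^2-P|\lesssim\wit b_V^2$ for every $V$, and so
$$\gamma^2\leq P+C\,\wit b^{\,2}.$$

Now integrate $P$ in $z$ and symmetrize. The vectors $x-w$, $y-w$, $z-w$ add up to zero, so their three mutual inner products add up to $-q/2$. Therefore
$$\int P(z,r)\,d\sigma(z)=\frac{c_d}{6r^{2n}}\iiint\Big(2n-\frac q{r^2}\Big)e^{-q/(2r^2)}\,d\sigma\,d\sigma\,d\sigma=-\frac{c_d}6\,r\,\Psi'(r),$$
where $\Psi(r):=r^{-2n}\iiint e^{-q/(2r^2)}\,d\sigma\,d\sigma\,d\sigma$. The growth of $\sigma$ gives $0\leq\Psi\lesssim\|\sigma\|$. It remains to integrate against $dr/r$.
\end{proof}

The next two lemmas are pointwise and scale invariant. In their proofs we take $(z,r)=(0,1)$ and omit these arguments. Let $\LL^*=c^*\HH^n_{V^*}$ be a minimizer for $\alpha(0,1)$. By Lemma \ref{basic}$(c)$, $D(0,2^j;\LL^*)\lesssim2^j\bar\alpha$. A function $\phi$ splits into pieces supported in $B(0,2^j)$, $j\geq0$, with Lipschitz constants $\lesssim2^{-j(n+3)}\|\phi\|_*$. Thus
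\begin{equation}\label{tails}
\Big|\int\phi\,d(\sigma-\LL^*)\Big|\lesssim\|\phi\|_*\,\bar\alpha.
\end{equation}

\begin{lema}\label{btilde}
For every $\eta>0$ there is $C_\eta$ such that $\wit b\leq\eta\,\bar\alpha+C_\eta\,\bar b$.
\end{lema}

\begin{proof}
For $j\geq1$, let $B_j:=B(0,2^j)$, let $V_j$ be a minimizer for $b(0,2^j)$, and put
$$I_j:=\int_{B_j}|\pi_{V_j}^\perp y|^2\,d\sigma,\qquad\Theta:=\int e^{-|y|^2/6}\,d\sigma.$$
We have $\sigma(B_j)I_j\leq C^j\bar b^2$. Since $I_j\leq4^j\sigma(B_j)$, also $I_j\leq C^j\bar b$. By \eqref{tails},
$$\Theta\lesssim c^*+\bar\alpha\lesssim\sigma(B_1)+\bar\alpha,\qquad\sigma(B_j)\leq C^j(c^*+\bar\alpha).$$
In particular, $\Theta I_j\leq C^j(\bar b^2+\bar\alpha\bar b)$. Testing with $|\pi_{V_j}^\perp y|(1-|y|)_+$ we get
$$c^*\|\pi_{V_j}-\pi_{V^*}\|\lesssim\bar\alpha+(\sigma(B_j)I_j)^{1/2}\leq\bar\alpha+C^j\bar b.$$
Hence, for $j>J\geq1$,
$$\Theta\int_{B_j}|\pi_{V_J}^\perp y|^2\,d\sigma\leq2\Theta I_j+2\cdot4^j\,\Theta\,\sigma(B_j)\|\pi_{V_j}-\pi_{V_J}\|^2\leq C^j(\bar\alpha+\bar b)^2.$$
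It follows that
$$\wit b_{V_J}^2\leq C^J(\bar b^2+\bar\alpha\bar b)+(\bar\alpha+\bar b)^2\sum_{j>J}C^je^{-4^{j-1}/6}.$$
Choose $J$ large, and then apply Young's inequality to $\bar\alpha\bar b$.
\end{proof}

\begin{lema}\label{step}
For $z\in\supp\sigma$ and $m\geq5$,
$$\alpha(z,r/32)\leq C_m\gamma(z,r)+C2^{-m}\big(\bar\alpha(z,r)+A_r(\alpha^m(\cdot,r))(z)\big),$$
where $C$ does not depend on $m$.
\end{lema}

\begin{proof}
After a rotation, the minimizer for $\gamma$ is $V=\R^n\times\{0\}$. Let $g(y):=e^{-|y|^2/4}$, and choose $\LL=c\HH^n_V$ so that $\int g\,d(\sigma-\LL)=0$. We claim that, for each polynomial $p$,
\begin{equation}\label{poly}
\Big|\int pg\,d(\sigma-\LL)\Big|\leq C_p\,\gamma.
\end{equation}
The formula $G*(p_1G)=pg$ defines an injective linear map $p_1\mapsto p$ of the polynomials of degree at most $N$ into themselves, so this map is onto. For $i\leq n$, it follows that
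$$\Big|\int\partial_i(pg)\,d(\sigma-\LL)\Big|=\Big|\int\partial_i(pg)\,d\sigma\Big|=\Big|\int p_1G\,\partial_i(G*\sigma)\,da\Big|\leq C_p\gamma_V.$$
For $i>n$, the Cauchy-Schwarz inequality gives $|\int y_ipg\,d(\sigma-\LL)|=|\int y_ipg\,d\sigma|\leq C_p\wit b_V$. Since $y_ipg=2(\partial_ip)g-2\partial_i(pg)$, the claim follows by induction on the degree.

By \eqref{moments}, \eqref{tails} and \eqref{poly}, $|\LL-\LL^*|\lesssim\gamma+\bar\alpha$. So \eqref{flat} and \eqref{tails} give
\begin{equation}\label{tails2}
\Big|\int\phi\,d(\sigma-\LL)\Big|\lesssim\|\phi\|_*(\gamma+\bar\alpha),\quad\text{and in particular}\quad D(0,1;\LL)\lesssim\gamma+\bar\alpha.
\end{equation}

Let $\phi$ be $1$-Lipschitz and supported in $B(0,1/32)$. Fix a smooth $\zeta$ on $[0,\infty)$ with $\chi_{[0,1/32]}\leq\zeta\leq\chi_{[0,1/16]}$, and put $\phi_1(y):=\phi(\pi_Vy)\,\zeta(|\pi_V^\perp y|)$. Then $|\phi-\phi_1|\leq|\pi_V^\perp y|\chi_{B(0,1)}$, so
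$$\Big|\int(\phi-\phi_1)\,d(\sigma-\LL)\Big|\lesssim\wit b_V\leq\gamma.$$
Let $H$ be the convolution along $V$ with a fixed smooth probability density on $V$ supported in $B(0,2^{-m})$. Write
$$\phi_1=(I-H)\Phi+\phi_2,\qquad\Phi:=(I-H)\phi_1,\qquad\phi_2:=(2H-H^2)\phi_1.$$
The function $\Phi$ is supported in $B(0,1/8)$, $\Lip(\Phi)\lesssim1$ and $|\Phi|\leq2^{-m}$. Also, $\int(I-H)\Phi\,d\LL=0$. By Lemma \ref{transl} and \eqref{tails2},
$$\Big|\int(I-H)\Phi\,d(\sigma-\LL)\Big|\lesssim2^{-m}\big(\gamma+\bar\alpha+A_1\alpha_0^m(0)\big).$$

For fixed $m$, the possible functions $\phi_2$ are smooth, supported in $B(0,1)$, and bounded in $C^2$. They therefore form a totally bounded set for $\|\cdot\|_*$. The functions $pg$ are dense in the Schwartz class. Hence there is a finite set of polynomials, depending only on $m$, $n$ and $d$, such that $\|\phi_2-pg\|_*\leq2^{-m}$ for one of them. By \eqref{poly} and \eqref{tails2},
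$$\Big|\int\phi_2\,d(\sigma-\LL)\Big|\leq C_m\gamma+C2^{-m}\bar\alpha.$$
Adding the three estimates bounds $D(0,1/32;\LL)$ as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alphab}]
Since $\alpha(z,r)\leq\min(C_0,\|\sigma\|r^{-n})$, we have $[\alpha]_s<\infty$ and $[\alpha^m]_s\leq(m+1)[\alpha]_s+C_m\|\sigma\|^{1/2}$. By \eqref{adjoint}, $A_r$ is a contraction in $L^2(\sigma)$. So Lemma \ref{step} gives
$$[\alpha]_s\leq[\alpha]_{s/32}\leq C_m[\gamma]_s+Cm2^{-m}[\alpha]_s+C_m\|\sigma\|^{1/2}.$$
Fix $m$ with $Cm2^{-m}\leq1/2$. By Lemmas \ref{gauss} and \ref{btilde},
$$[\alpha]_s\lesssim\|\sigma\|^{1/2}+\eta[\alpha]_s+C_\eta[b]_s.$$
Now fix $\eta$ small, absorb, and let $s\to0$. The integrals in $r$ are comparable to the dyadic sums, because $\alpha(x,r)\lesssim\alpha(x,r')$ and $b(x,r)\lesssim b(x,r')$ for $r\leq r'\leq2r$.
\end{proof}

\begin{lema}\label{hered}
If $\mu$ satisfies \eqref{hyp} and $\sigma\leq\mu$, then $\sum_k\int b_\sigma(x,2^{-k})^2\,d\sigma(x)\lesssim\|\sigma\|$.
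\end{lema}

\begin{proof}
For $Q\in\DD$, let $L_Q$ be an $n$-plane minimizing $I_Q:=\int_Q\dist(y,L_Q)^2\,d\mu$, and put $a_Q:=I_Q\,\mu(Q)^2\ell(Q)^{-2n-2}$. Then
$$a_Q\lesssim\int_Q\int_{d\cdot\ell(Q)}^{2d\cdot\ell(Q)}\beta_\mu(x,r)^2\theta_\mu(x,r)\,\frac{dr}r\,d\mu(x)\lesssim\mu(Q).$$
By \eqref{hyp}, $\sum_{Q\subset P}a_Q\lesssim\mu(\Lambda P)$ for $P\in\DD$, where $\Lambda:=5dC_0$.

Fix a large integer $s$, and call $Q$ {\em good} if $2\Lambda Q$ is contained in the $s$-th ancestor of $Q$. Let $R\in\DD$. A good cube $Q\subset R$ with $\ell(Q)\leq2^{-s}\ell(R)$ lies in a maximal $P\in\DD$ with $2\Lambda P\subset R$. For these $P$, the points of $\Lambda P$ are at distance $\approx\ell(P)$ from $\partial R$, so the cubes $\Lambda P\subset R$ have bounded overlap. Using $a_Q\lesssim\mu(Q)$ for the first $s$ generations, we get $\sum_{Q\subset R,\,Q\text{ good}}a_Q\lesssim\mu(R)$. The dyadic Carleson embedding theorem, applied to $d\sigma/d\mu\leq1$, yields
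\begin{equation}\label{embed}
\sum_{Q\text{ good}}I_Q\,\sigma(Q)^2\ell(Q)^{-2n-2}\lesssim\|\sigma\|.
\end{equation}

If $\ell(Q)=2^{s-k}$ and $B(x,2^{-k})\subset Q$, taking $V$ parallel to $L_Q$ gives
$$b_\sigma(x,2^{-k})^2\lesssim\ell(Q)^{-2n-2}\sigma(Q)\big(I_Q+\sigma(Q)\dist(x,L_Q)^2\big).$$
The $\sigma$-integral of the right side over $Q$ is at most twice the term of $Q$ in \eqref{embed}. For fixed $x$ and $k$, the cube of $\DD_{k-s}$ containing $x$ is good and contains $B(x,2^{-k})$ with probability at least $1-C\Lambda2^{-s}\geq1/2$. Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sp}]
Proposition \ref{alphab} and Lemma \ref{hered}, applied to $\sigma|_{2B}$, give
$$\int_B\sum_{2^{-k}\leq r(B)}\alpha_k^2\,d\sigma\lesssim\sigma(2B)\quad\text{for every ball }B.$$
For $\lambda>0$, the set $\Omega_\lambda:=\{S_\sigma^2>\lambda\}$ is open and bounded. Cover it by Whitney balls $B_i$, so that the balls $2B_i\subset\Omega_\lambda$ have bounded overlap and $\dist(B_i,\Omega_\lambda^c)\lesssim r(B_i)$. By \eqref{alphalip}, $\sum_{2^{-k}>r(B_i)}\alpha_k^2\leq\lambda+C$ on $B_i$. Chebyshev's inequality then gives $\sigma(\Omega_{\lambda+C+t})\lesssim t^{-1}\sigma(\Omega_\lambda)$. Fixing $t$ large and iterating, we get $\sigma(\Omega_\lambda)\lesssim e^{-\lambda/C}\|\sigma\|$.
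\end{proof}

\section{The short variation is controlled by the $\alpha$ coefficients}\label{sshort}
In this section and the next, $\sigma$ is any finite positive measure.

\begin{propo}\label{short}
For $x\in\supp\sigma$, $k\in\Z$ and $\theta:=\theta(x,2^{-k})$,
$$v_k(x)^2\lesssim\alpha_k(x)^2+\sum_{i\geq0}2^{-i/4}A_{2^{-k}}\big(\min(\alpha_{k+i},\theta)^2\big)(x).$$
\end{propo}

The measure $\sigma$ may charge spheres centered at $x$, so we avoid upper bounds on annuli. The following lemma makes this possible.

\begin{lema}\label{oneside}
Let $F$ be real valued with $|F|\leq2R$. Suppose that
$$\sum_l(F(s_l)-F(t_l))_+^{3/2}\leq R^{3/2}\quad\text{whenever }s_1<t_1\leq s_2<t_2\leq\cdots.$$
Then $\VV_2(F)\lesssim R$.
\end{lema}

\begin{proof}
Let $0<\lambda<4R$, and take $N$ intervals as in the definition of $J_\lambda(F)$. Run through their endpoints in increasing order. Mark the first one, and then each point where $F$ differs by at least $\lambda/2$ from its value at the last marked point. Every $(s_l,t_l]$ contains a marked point. If $d_i$ are the increments of $F$ between consecutive marked points, then
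$$N\lambda/2\leq\sum_i|d_i|=\sum_id_i+2\sum_{d_i<0}|d_i|\leq4R+2(\lambda/2)^{-1/2}R^{3/2}.$$
So $J_\lambda(F)\lesssim(R/\lambda)^{3/2}$, and $\VV_2(F)^2\leq\int_0^{4R}2\lambda J_\lambda(F)\,d\lambda\lesssim R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Take $x=0$ and $k=0$. Let $\LL=c\HH^n_V$ be a minimizer for $\alpha:=\alpha(0,1)$, and let $\epsilon_0>0$ be a small constant. If $\alpha\geq\epsilon_0c$, then $v_0(0)\lesssim\sigma(B(0,1/2))\lesssim\alpha$ by Lemma \ref{basic}$(a)$. Otherwise, the same lemma gives $\sigma(B(0,1/2))\lesssim c\lesssim\theta$. Dividing $\sigma$ by $c$, we may thus assume that $c=1$ and $\alpha<\epsilon_0$, and we have to prove
\begin{equation}\label{shortgoal}
v_0(0)^2\lesssim\alpha^2+\sum_{i\geq0}2^{-i/4}\int_{B(0,1/4)}\min(\alpha_i,1)^2\,d\sigma.
\end{equation}
Since $K_0$ is odd, we may replace $\sigma$ by $\sigma-\LL$ in the definition of $v_0(0)$. Then we split the real and imaginary parts of $K_0(-y)$ into positive and negative parts. So it is enough to bound the $2$-variation of
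$$F_0(t):=\int_{|y|\leq t}\kappa\,d(\sigma-\LL),$$
where $\kappa\geq0$, $\Lip(\kappa)\lesssim1$ and $\supp\kappa\subset\{2^{-6}\leq|y|\leq2^{-4}\}$.

\smallskip
{\em Step 1: projection along spheres.} Put
$$Y:=\{y:2^{-8}\leq|y|\leq1/4,\ |\pi_V^\perp y|\leq|y|/2\},\qquad\Pi(y):=|y|\,\frac{\pi_Vy}{|\pi_Vy|}.$$
The map $\Pi:Y\to V$ is Lipschitz, preserves the norm, and satisfies $|\Pi(y)-y|\leq2|\pi_V^\perp y|$. Let
$$\tau:=\Pi_\#(\sigma|_Y)-\HH^n_V,\qquad F(t):=\int_{|z|\leq t}\kappa\,d\tau.$$
On $\supp\kappa\setminus Y$ we have $|\pi_V^\perp y|\gtrsim1$. Therefore
\begin{equation}\label{FF0}
\VV_1(F-F_0)\lesssim\int|\pi_V^\perp y|\,(1-|y|)_+\,d\sigma(y)\lesssim\alpha.
\end{equation}
In particular $|F(\infty)|\lesssim\alpha$, since $|F_0(\infty)|\lesssim\alpha$.

\smallskip
{\em Step 2: a lower bound for $\tau$.} Let $Z:=\{z\in V:2^{-6}\leq|z|\leq2^{-4}\}$, and let $m_0$ be a large constant depending on $n$ and $d$. For $m\geq m_0$, let $\Delta_m$ be the family of dyadic cubes of $V$ of side $2^{-m}$ which meet $Z$. For $I\in\Delta_m$, put $|I|:=2^{-mn}$ and
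$$Y_I:=Y\cap\Pi^{-1}(I),\qquad e_m(y):=\min(1,\alpha+\alpha_0^m(y)),\qquad e(I):=\inf_{Y_I}e_m.$$
We claim that, for every $\phi\geq0$ on $V$ supported in $3I$ with $\Lip(\phi)\leq2^m$,
\begin{equation}\label{lower}
\int\phi\,d\tau\geq-C\,e(I)\,|I|.
\end{equation}
It suffices to prove this with $e_m(y)$ in place of $e(I)$, for each $y\in Y_I$. Since $\tau\geq-\HH^n_V$, we may assume that $e_m(y)$ is small. By Lemma \ref{basic}$(b)$, $h:=\pi_V^\perp y$ satisfies $|h|\lesssim e_m(y)$. The map
$$z\mapsto h+z\sqrt{1-|h|^2/|z|^2}$$
is a right inverse of $\Pi$ on $3I$. It takes values in $y+V$, sends $\Pi(y)$ to $y$, and its differential is within $C|h|$ of the identity. So its image lies in $B(y,s)$, where $s:=6\sqrt n\,2^{-m}$. Moreover $B(y,2s)\subset Y$ if $m_0$ is large. Take a cutoff $\chi_{B(y,s)}\leq\zeta\leq\chi_{B(y,2s)}$ with $\Lip(\zeta)\lesssim2^m$. By positivity and Lemma \ref{basic}$(c)$,
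\begin{align*}
\int_Y\phi\circ\Pi\,d\sigma\geq\int\zeta\,\phi\circ\Pi\,d\sigma
&\geq\int_{y+V}\zeta\,\phi\circ\Pi\,d\HH^n-C|I|\,D(y,2s;\LL)\\
&\geq\int_V\phi\,d\HH^n-C|I|\,e_m(y).
\end{align*}
This proves \eqref{lower}.

\smallskip
{\em Step 3: packing.} We show that
\begin{equation}\label{pack}
\sum_{I\in\Delta_m}e(I)^2|I|\lesssim\int_Ye_m^2\,d\sigma.
\end{equation}
Call $I$ {\em heavy} if $\sigma(Y_I)\geq\epsilon_1|I|$, where $\epsilon_1>0$ is a small constant. If $I\in\Delta_{m_0}$, then $Y_I$ contains a ball of radius $\approx2^{-m_0}$ centered on $V$. So $I$ is heavy, provided $\epsilon_0$ is small enough. If $m>m_0$ and the parent $I'$ of $I\in\Delta_m$ has $e(I')\leq\epsilon_1$, then $I$ is heavy too: apply \eqref{lower} to $I'$ and a bump function supported in $I$.

The heavy cubes of $\Delta_m$ satisfy $e(I)^2|I|\lesssim\int_{Y_I}e_m^2\,d\sigma$. Each of the others lies in a maximal cube $J\in\bigcup_{m_0\leq j<m}\Delta_j$ with $e(J)>\epsilon_1$. By maximality, these cubes $J$ are disjoint and heavy. As $e_j$ increases with $j$, we have $e_m>\epsilon_1$ on $Y_J$. Hence $\sum_{I\subset J}e(I)^2|I|\leq|J|\lesssim\int_{Y_J}e_m^2\,d\sigma$, and \eqref{pack} follows.

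\smallskip
{\em Step 4: the negative increments of $F$.} Let $s_1<t_1\leq s_2<t_2\leq\cdots$. For $m\geq m_0$, put
$$\xi_m^l(t):=\min\big(1,(2^m\dist(t,\R\setminus(s_l,t_l))-1)_+\big),\qquad\psi_m^l:=\xi_m^l-\xi_{m-1}^l,$$
with $\xi_{m_0-1}^l:=0$. Then $\psi_m^l\geq0$, $\Lip(\psi_m^l)\lesssim2^m$, and $\sum_m\psi_m^l=\chi_{(s_l,t_l)}$. Let $\Delta_m^l$ consist of the $I\in\Delta_m$ such that $\psi_m^l(|\cdot|)$ does not vanish identically on $3I$.

For $m>m_0$, $\psi_m^l$ is supported within distance $2^{2-m}$ of $\{s_l,t_l\}$. Hence $\sum_{I\in\Delta_m^l}|I|\lesssim2^{-m}$, and this is trivially true for $m=m_0$. Also, $\psi_m^l=0$ unless $t_l-s_l\geq2^{-m}$, so each $I$ belongs to $\Delta_m^l$ for boundedly many $l$.

The restriction of $\tau$ to a sphere is a positive measure. Using \eqref{lower} and a partition of unity on $Z$ subordinate to the cubes $3I$, we get
$$F(t_l)-F(s_l)\geq\sum_m\int\psi_m^l(|z|)\,\kappa(z)\,d\tau(z)\geq-C\sum_m\sum_{I\in\Delta_m^l}e(I)|I|.$$
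By the inequalities of Minkowski and H\"older, and by \eqref{pack},
\begin{align*}
\Big(\sum_l(F(s_l)-F(t_l))_+^{3/2}\Big)^{2/3}&\lesssim\sum_m2^{-m/3}\Big(\sum_{I\in\Delta_m}e(I)^{3/2}|I|\Big)^{2/3}\\
&\lesssim\sum_m2^{-m/3}\Big(\int_Ye_m^2\,d\sigma\Big)^{1/2}=:R_0.
\end{align*}
Let $R:=C(R_0+\alpha)$ with $C$ large. Since $F$ vanishes near $0$ and $|F(\infty)|\leq R$, the last estimate implies $-R\leq F\leq2R$. Lemma \ref{oneside} and \eqref{FF0} give $\VV_2(F_0)\lesssim R_0+\alpha$. Finally,
$$R_0^2\lesssim\sum_m2^{-m/3}\int_Ye_m^2\,d\sigma,\qquad e_m^2\leq(m+2)\Big(\alpha^2+\sum_{i=0}^m\min(\alpha_i,1)^2\Big),$$
and $\sigma(Y)\lesssim1$. This yields \eqref{shortgoal}.
\end{proof}

\section{The long variation is controlled by the $\alpha$ coefficients}\label{slong}
We now compare $\UU\sigma$ with a martingale.

\begin{propo}\label{long}
Let $\sigma\neq0$, $\hat\sigma:=\sigma/\|\sigma\|$ and $1\leq p<\infty$. Then
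$$\|(\NN\circ\UU)\sigma\|_{L^p(\hat\sigma)}+\|(\NN\circ\TT)\sigma\|_{L^p(\hat\sigma)}\lesssim\|S_\sigma\|_{L^{2p}(\hat\sigma)}.$$
\end{propo}

Put $q:=2p$. Below, $\|\cdot\|_q$ is the $L^q$ norm for the product of $\hat\sigma$ and the probability on the lattices. We may assume that $\|S_\sigma\|_q<\infty$.

\begin{lema}\label{ortho}
There is $\eta=\eta(n,q)>0$ such that, for all $m\geq0$,
$$\Big\|\Big(\sum_k|u_k-E_{k+m}u_k|^2\Big)^{1/2}\Big\|_q+\Big\|\Big(\sum_k|E_{k-m}u_k|^2\Big)^{1/2}\Big\|_q\lesssim2^{-\eta m}\|S_\sigma\|_q.$$
\end{lema}

\begin{proof}
For bounded $m$ this follows from $|u_k|\lesssim\alpha_k$ and \eqref{stein}, so let $m$ be large. Put $\delta:=2^{-m}$. We will use that $(\sum_k(\alpha_k^m)^2)^{1/2}\leq(m+1)S_\sigma$.

\smallskip
{\em The first term.} We prove a pointwise bound, for which we may take $k=0$. Let $x,x'\in\supp\sigma$ lie in the same cube of $\DD_m$, and let $\LL=c\HH^n_V$ be a minimizer for $\alpha_0(x)$. Write $x'-x=v+w$ with $v\in V$ and $w\in V^\perp$. Lemma \ref{basic}$(b)$, with $r=2d\delta$ and $\LL'=\LL$, and Lemma \ref{basic}$(c)$ give $c|w|\lesssim\delta(\alpha_0^m(x)+\alpha_0^m(x'))$. Hence
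$$|u_0(x')-u_0(x+v)|\lesssim|w|\,\sigma(B(x,1/2))\lesssim|w|(c+\alpha_0(x))\lesssim\delta(\alpha_0^m(x)+\alpha_0^m(x')).$$

Next, with $\kappa:=K_0(x-\cdot)$,
$$u_0(x+v)-u_0(x)=\int(\kappa(y-v)-\kappa(y))\,d\sigma(y).$$
Let $l:=\lfloor m/2\rfloor$, and let $\kappa_1$ be a mollification of $\kappa$ at scale $2^{-l}$. The function $\kappa_1(\cdot-v)-\kappa_1$ has Lipschitz constant $\lesssim2^l\delta$ and integral zero on $x+V$. So $\kappa_1$ contributes at most $C\delta^{1/2}\alpha_0(x)$. A fixed multiple of $\kappa-\kappa_1$ satisfies the hypotheses of Lemma \ref{transl}, with $l$ in place of $m$. So it contributes at most $C\delta^{1/2}(\alpha_0(x)+A_1\alpha_0^m(x))$. Averaging in $x'$ and rescaling,
$$|u_k-E_{k+m}u_k|\lesssim\delta^{1/2}\big(\alpha_k^m+E_{k+m}\alpha_k^m+A_{2^{-k}}\alpha_k^m\big).$$
Now apply \eqref{stein}.

\smallskip
{\em The second term.} Let $t:=\delta^{1/(n+3)}$. For $Q\in\DD_0$, take a smooth $0\leq\phi_Q\leq1$ with $|\nabla^j\phi_Q|\lesssim t^{-j}$ for $j=1,2$, equal to $1$ where $\dist(\cdot,Q^c)\geq3t$ and to $0$ where $\dist(\cdot,Q^c)\leq2t$. Define $\phi_Q$ in the other generations by scaling, and put $\phi_k:=\sum_{Q\in\DD_{k-m}}\phi_Q$.

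For each $x$ and $k$, the expectation of $1-\phi_k(x)$ is $\lesssim t$. Moreover,
$$\Big(\sum_k(1-\phi_k)\alpha_k^2\Big)^{q/2}\leq S_\sigma^{q-2}\sum_k(1-\phi_k)\alpha_k^2.$$
By \eqref{stein}, it follows that
\begin{equation}\label{bdry}
\Big\|\Big(\sum_k|E_{k-m}((1-\phi_k)u_k)|^2\Big)^{1/2}\Big\|_q\lesssim t^{1/q}\|S_\sigma\|_q.
\end{equation}

To bound $E_{k-m}(\phi_ku_k)$ pointwise we may take $k=m$. Fix an integer $a$ with $2^a\geq2d$. Let $x_0\in Q\in\DD_0$, let $\LL=c\HH^n_V$ be a minimizer for $\alpha_{-a}(x_0)$, and set
$$e(x):=\alpha_{-a}(x_0)+\alpha_{-a}^{m+a}(x),\qquad Q':=\{x:\dist(x,Q^c)>t\}.$$
By Lemma \ref{basic}$(c)$, $D(x,s;\LL)\lesssim e(x)$ for $x\in Q$ and $\delta\leq s\leq1$. Since $K_m$ is odd,
$$2\int\phi_Qu_m\,d\sigma=\int_{Q'}\int K_m(x-y)(\phi_Q(x)-\phi_Q(y))\,d\sigma(y)\,d\sigma(x).$$
As a function of $y$, the integrand is supported in $B(x,\delta)$ and has Lipschitz constant $\lesssim\delta^{-n}/t$. So the inner integral differs by at most $C\delta t^{-1}e(x)$ from
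$$g(x):=\int K_m(-h)(\phi_Q(x)-\phi_Q(x+h))\,d\LL(h).$$
The function $g$ is supported in $Q'$, has integral zero on $x_0+V$, and satisfies $|g|\lesssim c\delta/t$ and $\Lip(g)\lesssim c\delta/t^2$. Thus
$$\Big|\int g\,d\sigma\Big|\lesssim c\,\delta t^{-2}\min\big(\sigma(Q'),\alpha_{-a}(x_0)\big).$$
For $x\in Q'$, Lemma \ref{basic}$(a)$ gives $c\lesssim t^{-n}\sigma(Q)+e(x)$. So either $c\lesssim e$ on $Q'$, or $c\lesssim t^{-n}\sigma(Q)$. In both cases
$$\Big|\int g\,d\sigma\Big|\lesssim\delta t^{-n-2}\int_Qe\,d\sigma=t\int_Qe\,d\sigma.$$
After rescaling, we have shown that
$$|E_{k-m}(\phi_ku_k)|\lesssim t\big(\alpha_{k-m-a}+E_{k-m}\alpha_{k-m-a}^{m+a}\big).$$
Together with \eqref{stein} and \eqref{bdry}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
By Proposition \ref{short} and \eqref{stein}, $\|(\sum_kv_k^2)^{1/2}\|_q\lesssim\|S_\sigma\|_q$. In view of \eqref{split}, it suffices to treat $\UU\sigma$. By (N1) and Fatou's lemma, we may replace all but finitely many $u_k$ by zero. Consider the martingale $M_j:=E_j(\sum_ku_k)$ and the remainders
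$$R_j:=M_j-\sum_{k\leq j}u_k=\sum_{m\geq1}E_ju_{j+m}-\sum_{m\geq0}(u_{j-m}-E_ju_{j-m}).$$
By Lemma \ref{ortho}, $R:=(\sum_j|R_j|^2)^{1/2}$ satisfies $\|R\|_q\lesssim\|S_\sigma\|_q$. We have $M_j-M_{j-1}=u_j+R_j-R_{j-1}$, and $M_j=R_j$ for $j$ near $-\infty$. So, for almost every lattice, $M_j\to0$ in $L^q(\hat\sigma)$ as $j\to-\infty$, and Burkholder's inequality gives
$$\sup_j\|M_j\|_{L^q(\hat\sigma)}\lesssim\|S_\sigma+R\|_{L^q(\hat\sigma)}.$$
For $2^{-j-1}\leq\epsilon<2^{-j}$ we have $U_\epsilon\sigma=M_j-R_j$. Apply (N3) to $\{M_j\}$ and (N2) to $\{R_j\}$, whose $2$-variation is at most $2R$. Then average over the lattices.
\end{proof}

\begin{coro}\label{local}
Let $\mu$ satisfy \eqref{hyp} and $1\leq p<\infty$. If $E$ is a bounded Borel set and $0\leq f\leq1$ has compact support, then
$$\int_E\big((\NN\circ\TT^\mu)f\big)^p\,d\mu\lesssim\mu(E)+\|f\|_{L^1(\mu)}.$$
\end{coro}

\begin{proof}
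By Propositions \ref{Sp} and \ref{long}, $\int((\NN\circ\TT)\sigma)^p\,d\sigma\lesssim\|\sigma\|$ for all compactly supported $\sigma\leq\mu$. Apply this to $\sigma=\frac12(f+\chi_E)\mu$ and to $\sigma=\frac12\chi_E\mu$, and use the subadditivity of $\NN$.
\end{proof}

\section{$\NN\circ\TT$ is a bounded operator from $M(\R^d)$ to $L^{1,\infty}(\mu)$}\label{sweak}

\begin{propo}\label{weak}
Theorem \ref{main}$(b)$ holds for every admissible $\NN$.
\end{propo}

\begin{proof}
By homogeneity and subadditivity, it suffices to find a constant $\Lambda$ such that $\mu\{(\NN\circ\TT)\nu>\Lambda\}\lesssim\|\nu\|$ for all $\nu\geq0$. We may suppose that $0<\|\nu\|<\mu(\R^d)$.

We may also suppose that $\nu=\sum_ia_i\delta_{y_i}$ is a finite sum with $a_i>0$. Indeed, let $y_1,y_2,\dots$ be independent with law $\nu/\|\nu\|$, and $\nu_N:=\|\nu\|N^{-1}\sum_{i\leq N}\delta_{y_i}$. By the law of large numbers and Fubini's theorem, almost surely $T_\epsilon\nu_N\to T_\epsilon\nu$ $\mu$-a.e.\ for the countably many $\epsilon$ in (N1). Then Fatou's lemma applies.

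\smallskip
{\em Step 1: three measures.} Since $\mu$ has no atoms, we can choose successively radii $r_i>0$ and disjoint Borel sets $F_i\subset B(y_i,r_i)$ such that $\mu(F_i)=a_i$ and $\bigcup_{l\leq i}F_l$ contains the interior of $B(y_i,r_i)$. To do so, let $r_i$ be the least radius with $\mu(B(y_i,r_i)\setminus\bigcup_{l<i}F_l)\geq a_i$. Put
$$F:=\bigcup_iF_i,\qquad F':=\{x:\sup_r\theta_\nu(x,r)>1\}.$$
Then $\mu(F)=\|\nu\|$. Also $\mu(F')\lesssim\|\nu\|$, by the $5r$-covering theorem and the growth of $\mu$.

Let $E$ be a nonempty compact set disjoint from $F\cup F'$, and $W:=\mu(E)+\|\nu\|$. We will prove that
\begin{equation}\label{weakgoal}
\int_E(\NN\circ\TT)\nu\,d\mu\leq C_1W.
\end{equation}
With $\Lambda:=2C_1$, this gives $\mu(E)\leq\|\nu\|$ for every such $E$ contained in $\{(\NN\circ\TT)\nu>\Lambda\}$, which proves the proposition.

Let $d_E:=\dist(\cdot,E)$, so that $d_E(y_i)\geq r_i$. Let $\nu'$ be obtained by spreading each mass $a_i$ uniformly, with respect to Lebesgue measure, over $B_i:=B(y_i,d_E(y_i)/2)$. Set
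$$\sigma_0:=\mu|_{E\cup F},\qquad\sigma_1:=\mu|_E+\nu,\qquad\sigma_2:=\mu|_E+\nu'.$$
These are the marginals of a measure of mass $W$ on triples $(x_0,x_1,x_2)$: on $E$ take $x_0=x_1=x_2$, and for each $i$ take $x_0\in F_i$, $x_1=y_i$ and $x_2\in B_i$. For such triples,
\begin{equation}\label{coupling}
|x_1-x_2|\leq d_E(x_1)/2\leq d_E(x_2),\qquad|x_0-x_2|\leq3d_E(x_2).
\end{equation}

Since $E\cap F'=\emptyset$, we have $\theta_{\sigma_1}(x,r)\lesssim1$ for $r\geq d_E(x)/2$. By \eqref{coupling}, the same holds for $\sigma_2$. If $r<d_E(x)/2$, the balls $B_i$ meeting $B(x,r)$ have radius $\approx d_E(x)$ and center in $B(x,2d_E(x))$. Hence $\sigma_2(B(x,r))\lesssim r^dd_E(x)^{n-d}$. Altogether,
\begin{equation}\label{growth2}
\theta_{\sigma_2}(x,r)\lesssim\min(1,r/d_E(x))\quad\text{for all }x\text{ and }r.
\end{equation}

\smallskip
{\em Step 2: their $\alpha$ coefficients.} For $l=1,2$ and $r\geq d_E(x)$, put
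$$h_l(x,r):=\frac{d_E(x)}r+\frac1{r^{n+1}}\int_{B(x,3r)}d_E\,d\sigma_l.$$
On $B(x,3r)$ we have $d_E\leq4r$. So $h_l\lesssim1$ and, by Fubini's theorem,
\begin{equation}\label{hsum}
\int\sum_{2^{-k}\geq d_E(x)}h_l(x,2^{-k})\,d\sigma_l(x)\lesssim\int\sum_{2^{-k}\geq d_E(y)/4}2^kd_E(y)\,d\sigma_l(y)\lesssim W.
\end{equation}

Let $(x_0,x_1,x_2)$ and $(z_0,z_1,z_2)$ be triples as above, and $r\geq d_E(x_2)$. If $z_2\in B(x_2,r)$, then \eqref{coupling} gives $z_0\in B(x_0,16r)$ and
$$|\pi_V^\perp(z_2-x_2)|\leq|\pi_V^\perp(z_0-x_0)|+3d_E(z_2)+3d_E(x_2).$$
Therefore $\theta_{\sigma_2}(x_2,r)\lesssim\theta_{\sigma_0}(x_0,16r)\lesssim1$ and
$$b_{\sigma_2}(x_2,r)^2\lesssim b_{\sigma_0}(x_0,16r)^2+h_2(x_2,r).$$
For $r<d_E(x_2)$ we use $b\leq\theta$ and \eqref{growth2}. By Lemma \ref{hered} for $\sigma_0$, \eqref{hsum}, and Proposition \ref{alphab} for $\sigma_2$,
\begin{equation}\label{S2}
\int S_{\sigma_2}^2\,d\sigma_2\lesssim W.
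\end{equation}

Now let $r\geq d_E(x_1)$. If $z_1$ or $z_2$ lies in $B(x_1,r)$, then $z_1\in B(x_1,3r)$. So, for $\phi$ $1$-Lipschitz and supported in $B(x_1,r)$,
$$\Big|\int\phi\,d(\sigma_1-\sigma_2)\Big|\leq\int_{B(x_1,3r)}d_E\,d\sigma_1.$$
With \eqref{alphalip} for $\sigma_2$, this gives $\alpha_{\sigma_1}(x_1,r)\leq\alpha_{\sigma_2}(x_2,r)+Ch_1(x_1,r)$. By \eqref{hsum} and \eqref{S2},
\begin{equation}\label{S1}
\int\sum_{2^{-k}\geq d_E(y)}\alpha_{\sigma_1}(y,2^{-k})^2\,d\sigma_1(y)\lesssim W.
\end{equation}

\smallskip
{\em Step 3: conclusion.} Apply Proposition \ref{short} to $\sigma_1$ at the points of $E$, where $\theta_{\sigma_1}\lesssim1$. By \eqref{adjoint}, $A_r^*\chi_E\leq\chi_{\{d_E\leq r\}}$. Hence, with $v_k$ and $\alpha_k$ referring to $\sigma_1$, \eqref{S1} gives
\begin{align*}
\int_E\sum_kv_k^2\,d\mu&\lesssim W+\sum_{i\geq0}2^{-i/4}\int\sum_{2^{-k}\geq d_E(y)}\min(\alpha_{k+i}(y),1)^2\,d\sigma_1(y)\\
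&\lesssim\sum_{i\geq0}2^{-i/4}(1+i)W\lesssim W.
\end{align*}
By \eqref{S2} and Proposition \ref{long} with $p=1$, $\int_E(\NN\circ\UU)\sigma_2\,d\mu\lesssim W$. Moreover,
$$\int_E(\NN\circ\UU)(\nu-\nu')\,d\mu\leq\int_E\sum_k|K_k*(\nu-\nu')|\,d\mu\lesssim\sum_ia_i\int_E\frac{d_E(y_i)}{|x-y_i|^{n+1}}\,d\mu(x)\lesssim\|\nu\|.$$
By \eqref{split}, these three estimates yield $\int_E(\NN\circ\TT)\sigma_1\,d\mu\lesssim W$. Since $\nu=\sigma_1-\chi_E\mu$, \eqref{weakgoal} follows from Corollary \ref{local}.
\end{proof}

\section{The estimate from $L^\infty(\HH^n_\Gamma)$ to $BMO(\HH^n_\Gamma)$ holds exactly up to slope $1$}\label{sbmo}
Here $\mu=\HH^n_\Gamma$, and $\|g\|_{BMO(\mu)}$ is the supremum of $\inf_c\mu(B)^{-1}\int_B|g-c|\,d\mu$ over the balls $B$ centered on $\Gamma$. Part $(a)$ follows the scheme of \cite{M}, with a weaker estimate on annuli which remains true for slope $1$.

\begin{proof}[Proof of Theorem \ref{bmo}$(a)$]
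We first show that, for $z\in\Gamma$ and $0\leq r_1\leq r_2$,
\begin{equation}\label{annulus}
\mu\{y:r_1\leq|y-z|\leq r_2\}\lesssim(r_2-r_1)^{1/2}r_2^{\,n-1/2}.
\end{equation}
Take $z=0$. Fix a unit vector $\omega\in\R^n$, and let $y(t)$ be the point of $\Gamma$ above $t\omega$. As the slope is at most $1$, $\langle y(t),y(t')-y(t)\rangle\geq0$ for $0\leq t\leq t'$. So $|y(t')|^2-|y(t)|^2\geq(t'-t)^2$. Thus $\{t\geq0:r_1\leq|y(t)|\leq r_2\}$ is a subset of $[0,r_2]$ of diameter at most $(r_2^2-r_1^2)^{1/2}$. Integrating in polar coordinates gives \eqref{annulus}.

Let $|f|\leq1$ have compact support, let $B=B(z,r)$ with $z\in\Gamma$, and put $f_1:=f\chi_{4B}$ and $f_2:=f-f_1$. By Corollary \ref{local}, $\int_B(\NN\circ\TT^\mu)f_1\,d\mu\lesssim\mu(B)$. For $x\in B$, (N2) gives
$$|(\NN\circ\TT^\mu)f(x)-(\NN\circ\TT^\mu)f_2(z)|\leq(\NN\circ\TT^\mu)f_1(x)+\sum_{2^{-k}\geq r}\VV_2(G_k),$$
where
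$$G_k(\epsilon):=\int_{|x-y|>\epsilon}K_k(x-y)f_2(y)\,d\mu(y)-\int_{|z-y|>\epsilon}K_k(z-y)f_2(y)\,d\mu(y).$$
Clearly $\VV_1(G_k)\lesssim1$. The two domains of integration differ only where $||z-y|-\epsilon|\leq r$. So \eqref{annulus} and the Lipschitz bound on $K_k$ give $\sup|G_k|\lesssim(2^kr)^{1/2}$. Hence $\VV_2(G_k)\lesssim(2^kr)^{1/4}$, and the sum above is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}$(b)$]
We work in $\R^{n+1}\subset\R^d$. Let $P:=\{x_{n+1}=x_1\}$ and $e:=(e_1+e_{n+1})/\sqrt2\in P$. Both $P$ and $e^\perp$ are graphs over $\R^n$ with slope $1$. Given a small $\eta>0$, let $U^+$ be a closed cap of the unit sphere contained in $B(e,\eta)\setminus P$. Let $U^-$ be its reflection in $P$, and $a:=\HH^n(U^+)>0$. Let $M$ be large, and let $L\geq M^2$ be a large power of $2$. For $j\geq1$, set
$$\Sigma_0:=P\cap B(0,M),\qquad\Sigma_j^+:=(L^j+1)U^+,\qquad\Sigma_j^-:=L^jU^-.$$

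Consider a segment joining two points of the union of these sets. If both ends are in $\Sigma_0$, it lies in $P$. If both are in $\Sigma_j^+\cup\Sigma_j^-$ for the same $j$, it makes an angle $O(\eta)$ with $e^\perp$, provided $L$ is large. In all other cases it makes an angle $O(\eta)$ with $\R e$. So, for $\eta$ small, all these segments have slope at most $s$. By the Lipschitz extension theorem, the union lies in a graph $\Gamma$ with slope at most $s$.

Define $f_N$ by $K(-y)f_N(y)=\pm|y|^{-n}$ on $\Sigma_j^\pm$ for $1\leq j\leq N$, and $f_N=0$ elsewhere. Then $|f_N|\leq2$. Let $x\in\Sigma_0$. Replacing $K(x-y)$ by $K(-y)$ changes $\epsilon\mapsto T^\mu_\epsilon f_N(x)$ by a function of total variation $\lesssim\sum_jML^{-j}\lesssim1$. Since the reflection fixes $x$, the resulting function is $G=\sum_{j=1}^NG_j$, where
$$G_j(\epsilon):=\HH^n\{\omega\in U^+:|x-L^j\omega|\leq\epsilon<|x-(L^j+1)\omega|\}.$$
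The function $G_j$ vanishes for $|\epsilon-L^j|>M+1$, so the supports are disjoint. Also $\VV_1(G_j)\leq2a$. If $\NN=\OO$, put $\rho:=2$ in what follows.

If $|x|\leq1/4$, then $G(L^j+1/2)=a$ and $G(2L^j)=0$ for $1\leq j\leq N$. Hence $\NN(G)\geq aN^{1/\rho}$.

Suppose now that $M/2\leq|x|\leq M$. Since $L\geq M^2$, we have $|x-R\omega|=R-\langle x,\omega\rangle+O(1)$ for $R\geq L$. Thus, in the set defining $G_j(\epsilon)$, the product $\langle x,\omega\rangle$ is confined to an interval of bounded length. As $U^+$ is at positive distance from $P$, which contains $\pm x/|x|$, we get $0\leq G\leq C_2/M$, with $C_2$ depending only on $U^+$. So, if $M$ was chosen large enough,
$$\NN(G)\leq\VV_\rho(G)\leq(2aN)^{1/\rho}(C_2/M)^{1-1/\rho}\leq\tfrac12aN^{1/\rho}.$$

We have found two fixed subsets of $\Gamma\cap B(0,M)$ of positive measure such that $(\NN\circ\TT^\mu)f_N\geq aN^{1/\rho}-C$ on the first and $(\NN\circ\TT^\mu)f_N\leq\frac12aN^{1/\rho}+C$ on the second. Therefore $\|(\NN\circ\TT^\mu)f_N\|_{BMO(\mu)}\to\infty$ as $N\to\infty$.
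\end{proof}

\section{$\NN\circ\TT^\mu$ is a bounded operator in $L^p(\mu)$ for all $1<p<\infty$}\label{send}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\NN$ is admissible. Part $(b)$ is Proposition \ref{weak}. For $(a)$, let $F$ be a bounded Borel set, and let $E$ be a bounded Borel subset of $\{(\NN\circ\TT^\mu)\chi_F>t\}$. Corollary \ref{local} gives
$$t^p\mu(E)\leq C_p(\mu(E)+\mu(F)).$$
So $\mu(E)\lesssim t^{-p}\mu(F)$ if $t^p\geq2C_p$. For smaller $t$, the same bound follows from $(b)$. By (N1) and Fatou's lemma it extends to all $F$ of finite measure. Thus the sublinear operator $\NN\circ\TT^\mu$ is of restricted weak type $(p,p)$ for every $1<p<\infty$. The interpolation theorem of Stein and Weiss \cite[Chapter V, \S3]{SW} gives $(a)$ for simple functions. By the growth of $\mu$, each $f\mapsto T_\epsilon^\mu f(x)$ is continuous on $L^p(\mu)$, so (N1) and Fatou's lemma give $(a)$ in general.

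This settles $\VV_\rho$ and $\OO$, and also $\WW_N$ uniformly in $N$. Given $\lambda,t>0$, let $N:=\lfloor t^2/\lambda^2\rfloor+1$. For any function $G$,
$$\lambda J_\lambda(G)^{1/2}>t\ \Longrightarrow\ J_\lambda(G)\geq N\ \Longrightarrow\ \WW_N(G)>\lambda N^{1/2}>t.$$
So $\lambda J_\lambda^{1/2}$ satisfies $(b)$, and the weak type $(p,p)$ inequality for all $1<p<\infty$, uniformly in $\lambda$. Since $J_\lambda(G_1+G_2)\leq J_{\lambda/2}(G_1)+J_{\lambda/2}(G_2)$, the usual proof of the Marcinkiewicz theorem, which splits $f$ at height $t$, gives $(a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{charac}]
Theorem \ref{main} gives $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is trivial.

For $(c)\Rightarrow(a)$, fix a smooth nonincreasing $\varphi\geq0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, and put
$$\Theta_tf(x):=\int\frac{x-y}{t^{n+1}}\,\varphi\Big(\frac{|x-y|}t\Big)f(y)\,d\mu(y).$$
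We use \cite[Theorem 1.2]{JNT}: if $\mu$ has no atoms and $f\mapsto(\int_0^\infty|\Theta_tf|^2\,dt/t)^{1/2}$ is bounded in $L^2(\mu)$, then $\theta_\mu\leq C$ and
$$\int_Q\int_0^\infty\beta_{\mu|_Q}(x,r)^2\,\theta_{\mu|_Q}(x,r)\,\frac{dr}r\,d\mu(x)\leq C\mu(Q)\quad\text{for all cubes }Q.$$
Taking $Q\supset2B$ of side $5r(B)$, this implies \eqref{hyp}. To check the hypothesis, let $R_\epsilon$ be the truncated Riesz transform with respect to $\mu$, and $g(s):=s^{n+1}\varphi(s)$. For compactly supported $f\in L^2(\mu)$, Fubini's theorem and $\int g'=0$ give
$$\Theta_tf=\int_0^\infty g'(s)\,(R_{st}f-R_tf)\,ds.$$
The interval between $t$ and $st$ meets at most $C(1+|\log s|)$ of the intervals $[2^{-m-1},2^{-m}]$. Hence, pointwise,
$$\Big(\int_0^\infty|R_{st}f-R_tf|^2\,\frac{dt}t\Big)^{1/2}\lesssim(1+|\log s|)\,\OO(\{R_\epsilon f\}_{\epsilon>0}).$$
By Minkowski's inequality and $(c)$, the square function is bounded on such $f$, and then on $L^2(\mu)$ by Fatou's lemma.

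Finally, $(b)\Rightarrow(d)$ because $|T_\epsilon^\mu f|\leq(\VV_\rho\circ\TT^\mu)f$. If $n=d-1$, then $(d)\Rightarrow(a)$ is contained in \cite[Theorems 1.1 and 1.2]{DT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pv}]
By Theorem \ref{main}$(b)$, $(\VV_3\circ\TT)\nu<\infty$ $\mu$-a.e., and a function with finite $3$-variation has a limit at $0$. For the second assertion, cover the set, up to an $\HH^n$-null set, by countably many rotated Lipschitz graphs $\Gamma$. Each $\HH^n_\Gamma$ satisfies \eqref{hyp}.
\end{proof}

\end{document}
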